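\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.3cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\relint}{relint}

\begin{document}

\title{\bfseries Beta polytopes and their facets:\\ a short proof of the $f$-vector formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the convex hull of $n$ independent random points in $\R^d$ with a common density proportional to $(1-\|x\|^2)^\beta$ on the unit ball, or to $(1+\|x\|^2)^{-\beta}$ on the whole space. Kabluchko, Th\"ale and Zaporozhets found a formula for the expected number of its $k$-dimensional faces. We give a short, self-contained proof of this formula for both families, including the uniform distribution on the sphere. When two coordinates are deleted, each face that disappears from the polytope disappears from exactly two of its facets. A scaling argument shows that whether $d$ of the points span a facet is independent of the shape of their simplex. Together these facts give a recursion from dimension $d$ to dimension $d-2$, each step of which produces one term of the formula.
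\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

Choose $n$ independent uniform points in the unit ball of $\R^d$, or on its boundary, and form their convex hull. The expected number of facets is a classical quantity, accessible because a facet determines its own supporting hyperplane. A face of lower dimension does not. Can the expected number of such faces nevertheless be found by looking at facets only? We show that it can, provided the two distributions are embedded in a family which is closed under projections.

The \emph{beta distribution} on $\R^d$ with parameter $\beta>-1$ has the density
\[
f_{d,\beta}(x)=c_{d,\beta}\,(1-\|x\|^2)_+^{\beta},
\qquad
c_{d,\beta}=\frac{\Gamma(\frac d2+\beta+1)}{\pi^{d/2}\,\Gamma(\beta+1)},
\]
where $t_+^\beta$ means $t^\beta$ for $t>0$ and $0$ otherwise. By $f_{d,-1}$ we mean the uniform distribution on the unit sphere. The \emph{beta' distribution} with parameter $\beta>d/2$ has the density
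\[
\tilde f_{d,\beta}(x)=\tilde c_{d,\beta}\,(1+\|x\|^2)^{-\beta},
\qquad
\tilde c_{d,\beta}=\frac{\Gamma(\beta)}{\pi^{d/2}\,\Gamma(\beta-\frac d2)}.
\]
Convex hulls of independent samples from these laws are the \emph{beta} and \emph{beta' polytopes}.

Both families entered stochastic geometry through the work of Miles~\cite{Miles} and Ruben and Miles~\cite{RM}. Expected facet numbers were computed by Buchta and M\"uller~\cite{BM} for the ball, by Buchta, M\"uller and Tichy~\cite{BMT} for the sphere, and by Kabluchko, Temesvari and Th\"ale~\cite{KTT} for general $\beta$. The formula for faces of all dimensions is the main result of Kabluchko, Th\"ale and Zaporozhets~\cite[Theorems~1.2 and~1.14]{KTZ}. The expected angles occurring in it were afterwards evaluated by Kabluchko~\cite{KabFormula}.

The proof in~\cite{KTZ} views the polytope as a random projection of a higher-dimensional one and applies the formula of Affentranger and Schneider~\cite{AS}. External angles are computed, and separated from the internal ones, by means of the Ruben--Miles decomposition for flats of all dimensions, which rests on the Blaschke--Petkantschin formula. Internal angles in different ambient spaces are compared through the conic Crofton formula. Finally, analytic continuation is needed for $-1<\beta\le-\frac12$. More recently, Kabluchko and Steigenberger~\cite{KS} allowed each point its own parameter. They identify the tangent cones of the polytope as so-called beta cones and compute the expected conic intrinsic volumes of these.

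Our proof uses no external angles, conic intrinsic volumes, integration over Grassmannians or analytic continuation. Let $\Pi$ be the map deleting the last two coordinates. There are three steps.

\begin{itemize}
\item[(a)] A face of the polytope which is lost under $\Pi$ is lost in exactly two facets. This comes down to the fact that a vertex of a polygon lies on two edges (Proposition~\ref{prop:two}).
\item[(b)] Whether $d$ of the random points span a facet is independent of the shape of their simplex. This follows from Fubini's theorem and one dilation (Lemmas~\ref{lem:height} and~\ref{lem:facet}).
\item[(c)] The probability that a given face of this simplex is lost under $\Pi$ is twice an expected internal angle (Lemma~\ref{lem:angle}).
\end{itemize}

Each step has a known antecedent. Statement (a) and its proof by a planar section are due to Hinman~\cite[Proposition~4.4]{Hinman}, who obtained it in connection with lower bounds for face numbers. Its average over all projections is a formula of Gr\"unbaum~\cite{Gruenbaum}. The independence behind (b) is, in substance, the hyperplane case of the decomposition in~\cite{RM}. The interpretation of angles in (c) goes back to Perles and Shephard~\cite{PS}, see also Feldman and Klain~\cite{FK}, and was applied to beta simplices in~\cite{KabAngles}. Our contribution is the observation that these three facts close up into a recursion which yields the entire formula. We prove all three directly, so that no result on random polytopes has to be quoted.

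\subsection{Main results for beta polytopes}

Let $d\geq1$, $n\ge d+1$ and $\beta\ge-1$, with $(d,\beta)\neq(1,-1)$. Denote by $P_{n,d}^\beta=[X_1,\ldots,X_n]$ the convex hull of independent points with law $f_{d,\beta}$, and by $f_k(P)$ the number of $k$-dimensional faces of a polytope $P$. For $1\le m\le n$ and $\alpha>-1/m$ put
\begin{equation}\label{eq:I}
I_{n,m}(\alpha)=\int_{-1}^{1} f_{1,\frac{\alpha m-1}{2}}(t)\left(\int_{-1}^t f_{1,\frac{\alpha-1}{2}}(s)\,\dd s\right)^{n-m}\dd t .
\end{equation}
For $1\le\ell\le m$ let $J_{m,\ell}(\gamma)$ be the expected internal angle of the simplex $[Y_1,\ldots,Y_m]\subset\R^{m-1}$ at its face $[Y_1,\ldots,Y_\ell]$, where the $Y_i$ are independent with law $f_{m-1,\gamma}$. The full angle is $1$, so that $J_{m,m}(\gamma)=1$ (also for $m=1$) and $J_{m,m-1}(\gamma)=\frac12$.

\begin{theorem}[Expected $f$-vector; {\cite[Theorem~1.2]{KTZ}}]\label{theo:beta}
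For all $k\in\{0,\ldots,d-1\}$,
\begin{equation}\label{eq:beta}
\E f_k(P_{n,d}^\beta)=2\sum_{s=0}^{\lfloor (d-k-1)/2\rfloor}\binom n{d-2s}\binom{d-2s}{k+1}\,I_{n,d-2s}(2\beta+d)\,J_{d-2s,k+1}\Big(\beta+s+\frac12\Big).
\end{equation}
\end{theorem}

\begin{remark}
In the excluded case $(d,\beta)=(1,-1)$ the integral~\eqref{eq:I} is undefined, and~\cite{KTZ} assigns it a value by convention. The points are then random signs, they all coincide with probability $2^{1-n}$, and $\E f_0(P_{n,1}^{-1})=2-2^{1-n}$. Thus~\eqref{eq:beta} extends to this case exactly when the value chosen is $I_{n,1}(-1)=(1-2^{-n})/n$.
\end{remark}

\subsection{Main results for beta' polytopes}

Let $d\ge1$, $n\ge d+1$ and $\beta>d/2$, and write $\tilde P_{n,d}^\beta$ for the convex hull of $n$ independent points with density $\tilde f_{d,\beta}$. For $\alpha>0$ put
\begin{equation}\label{eq:Iprime}
\tilde I_{n,m}(\alpha)=\int_{-\infty}^{\infty}\tilde f_{1,\frac{\alpha m+1}{2}}(t)\left(\int_{-\infty}^t\tilde f_{1,\frac{\alpha+1}{2}}(s)\,\dd s\right)^{n-m}\dd t,
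\end{equation}
and define $\tilde J_{m,\ell}(\gamma)$ like $J_{m,\ell}(\gamma)$, with $\tilde f_{m-1,\gamma}$ in place of $f_{m-1,\gamma}$.

\begin{theorem}[Expected $f$-vector; {\cite[Theorem~1.14]{KTZ}}]\label{theo:prime}
For all $k\in\{0,\ldots,d-1\}$,
\begin{equation}\label{eq:prime}
\E f_k(\tilde P_{n,d}^\beta)=2\sum_{s=0}^{\lfloor (d-k-1)/2\rfloor}\binom n{d-2s}\binom{d-2s}{k+1}\,\tilde I_{n,d-2s}(2\beta-d)\,\tilde J_{d-2s,k+1}\Big(\beta-s-\frac12\Big).
\end{equation}
\end{theorem}

\subsection{Organization of the paper}

Section~\ref{sec:facts} is deterministic and contains step (a). In Section~\ref{sec:beta} we derive the two properties of the distributions that we need. Steps (b) and (c) are completed in Section~\ref{sec:proofs}, where both theorems are then proved by the same induction.

\section{Notation and facts from convex geometry}\label{sec:facts}

\subsection{General notation}

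We write $\inter C$, $\relint C$ and $\partial C$ for the interior, relative interior and boundary of a convex set $C$. Taking relative interiors commutes with linear maps, and with intersection by an affine subspace that meets $\relint C$; see~\cite[Theorem~6.6 and Corollary~6.5.1]{Rockafellar}. In particular, if $\Lambda$ is linear and $\Lambda C$ has interior points, then
\begin{equation}\label{eq:fibre}
\Lambda x\in\inter\Lambda C
\quad\Longleftrightarrow\quad
(x+\ker\Lambda)\cap\relint C\neq\varnothing .
\end{equation}
For $d\geq3$, the projection onto the first $d-2$ coordinates is denoted by $\Pi:\R^d\to\R^{d-2}$.

\subsection{Polytopes, faces and angles}\label{subsec:faces}

Let $\cF_k(P)$ be the set of $k$-dimensional faces of a polytope $P$. Suppose that $P=[x_1,\ldots,x_n]\subset\R^d$, where $n\ge d+1$ and the points are in \emph{general position}, that is, any $d+1$ of them are affinely independent. Then every facet contains exactly $d$ of the points and is the simplex spanned by them. For $d\ge2$, each $(d-2)$-face lies in two facets, whence
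\begin{equation}\label{eq:ridges}
2f_{d-2}(P)=d\,f_{d-1}(P).
\end{equation}
Let $1\le\ell\le d$ and $z=(x_1+\ldots+x_\ell)/\ell$. A face contains $z$ if and only if it contains $x_1,\ldots,x_\ell$. Consequently,
\begin{equation}\label{eq:criterion}
[x_1,\ldots,x_\ell]\in\cF_{\ell-1}(P)\quad\Longleftrightarrow\quad z\in\partial P .
\end{equation}

If $F$ is a face of a full-dimensional polytope $P$ and $y\in\relint F$, the \emph{internal angle} of $P$ at $F$ is the probability that a ray starting at $y$ in a uniformly distributed direction meets $\inter P$.

\subsection{Projections of codimension two}

The following is Hinman's identity~\cite[Proposition~4.4]{Hinman}, stated for one face at a time.

\begin{proposition}[Two facets]\label{prop:two}
Let $d\ge3$ and let $P\subset\R^d$ be a $d$-dimensional polytope such that $\Pi$ is injective on every face of dimension at most $d-2$. If $z\in P$ is not in the relative interior of a facet, then
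\begin{equation}\label{eq:two}
\#\{G\in\cF_{d-1}(P):\ z\in G,\ \Pi z\in\inter\Pi G\}
=2\big(\ind_{\{z\in\partial P\}}-\ind_{\{\Pi z\in\partial\Pi P\}}\big).
\end{equation}
\end{proposition}

\begin{proof}
If $z\in\inter P$ or $\Pi z\in\partial\Pi P$, both sides vanish. So let $z\in\partial P$ and $\Pi z\in\inter\Pi P$, and consider the plane $E=z+\ker\Pi$. Every facet contains a $(d-2)$-face, so its image under $\Pi$ has interior points. By~\eqref{eq:fibre}, we have to show that exactly two facets containing $z$ have a relative interior point in $E$.

Again by~\eqref{eq:fibre}, $E$ meets $\inter P$. Hence $Q=E\cap P$ is a convex polygon whose boundary in $E$ is $E\cap\partial P$. For an edge $e$ of $Q$, let $G_e$ be the smallest face of $P$ containing $e$. It is a proper face, and $\relint e\subset\relint G_e$. Since $\Pi$ is constant on $e$, the face $G_e$ must be a facet. Therefore $z$ is not in the relative interior of any edge, so it is a vertex of $Q$.

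Let $e$ and $e'$ be the two edges at $z$. The facets $G_e$ and $G_{e'}$ have the required property. They are distinct, because otherwise a supporting hyperplane of $P$ would contain $E$. Conversely, let $G$ be a facet containing $z$ and let $w\in E\cap\relint G$. The segment $[z,w]$ lies on the boundary of $Q$, so $w$ belongs to $e$ or $e'$. As $G$ is the only facet containing $w$, it equals $G_e$ or $G_{e'}$.
\end{proof}

\section{Properties of beta and beta' distributions}\label{sec:beta}

From now on $X_1,X_2,\ldots$ are independent points in $\R^d$ with law $f_{d,\beta}$ or $\tilde f_{d,\beta}$, and
\[
\alpha=2\beta+d\quad\text{in the beta case},\qquad\alpha=2\beta-d\quad\text{in the beta' case}.
\]

\subsection{Projections}

The first property is well known; see~\cite{KTT}.

\begin{lemma}[Deleting a coordinate]\label{lem:projection}
For $d\ge2$, the first $d-1$ coordinates of $X_1$ have the joint density $f_{d-1,\beta+\frac12}$ in the beta case and $\tilde f_{d-1,\beta-\frac12}$ in the beta' case.
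\end{lemma}

\begin{proof}
Let $y\in\R^{d-1}$. In the beta case with $\beta>-1$ and $\|y\|<1$, the substitution $t=s\sqrt{1-\|y\|^2}$ gives
\[
\int_\R(1-\|y\|^2-t^2)_+^\beta\,\dd t=(1-\|y\|^2)^{\beta+\frac12}\int_\R(1-s^2)_+^\beta\,\dd s .
\]
In the beta' case, $t=s\sqrt{1+\|y\|^2}$ produces the factor $(1+\|y\|^2)^{\frac12-\beta}$ in the same way. For $\beta=-1$, each hemisphere is a graph over the unit ball of $\R^{d-1}$ with area element $(1-\|y\|^2)^{-1/2}\,\dd y$.
\end{proof}

Thus $\alpha$ does not change when coordinates are deleted. By iteration and rotational invariance, $\langle X_1,u\rangle$ has the density $f_{1,\frac{\alpha-1}2}$, respectively $\tilde f_{1,\frac{\alpha+1}2}$, for every unit vector $u$. We denote its distribution function by $\Phi$. In particular, hyperplanes have probability zero. Hence the points $X_i$ are almost surely in general position, and the same is true after deleting coordinates.

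\subsection{Height and shape of a random simplex}

Let $d\ge2$. For linearly independent vectors $v=(v_2,\ldots,v_d)$ in $\R^d$, let $u(v)$ be the unit vector orthogonal to all of them with $\det(v_2,\ldots,v_d,u(v))>0$. Put $V=(X_2-X_1,\ldots,X_d-X_1)\in\R^{d(d-1)}$. The \emph{height} and the \emph{shape} of the simplex $[X_1,\ldots,X_d]$ are
\[
H=\langle X_1,u(V)\rangle\qquad\text{and}\qquad S=V/\|V\| .
\]
So $H$ is the signed distance from the origin to the hyperplane of the simplex, while $S$ determines $(X_1,\ldots,X_d)$ up to a translation and a positive dilation. For $d=1$ we put $u(V)=1$ and $H=X_1$, and let $S$ be constant.

\begin{lemma}[Height and shape]\label{lem:height}
The height $H$ is independent of $S$. Its density is $f_{1,\frac{\alpha d-1}2}$ in the beta case and $\tilde f_{1,\frac{\alpha d+1}2}$ in the beta' case.
\end{lemma}

\begin{proof}
For $d=1$ there is nothing to prove, so let $d\ge2$. Consider first the beta case with $\beta>-1$. We pass from $(x_1,\ldots,x_d)$ to $x_1$ and the differences $v_i=x_i-x_1$, where $v_1=0$; the Jacobian is $1$. For fixed $v=(v_2,\ldots,v_d)$ we write $x_1=h\,u(v)+w$ with $h\in\R$ and $w\in u(v)^\perp$, so that $\|x_i\|^2=h^2+\|w+v_i\|^2$. For bounded Borel functions $\varphi,\psi\ge0$, Fubini's theorem gives
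\[
\E[\varphi(H)\psi(S)]
=c_{d,\beta}^d\int_{-1}^1\varphi(h)\int_{\R^{d(d-1)}}\psi\Big(\frac v{\|v\|}\Big)\int_{u(v)^\perp}\prod_{i=1}^d\big(1-h^2-\|w+v_i\|^2\big)_+^\beta\,\dd w\,\dd v\,\dd h .
\]
Fix $h$, put $r=\sqrt{1-h^2}$, and replace $(v,w)$ by $(rv,rw)$. This changes neither $u(v)$ nor $v/\|v\|$. The two inner integrals therefore equal their value at $h=0$, multiplied by
\[
r^{d(d-1)}\cdot r^{d-1}\cdot r^{2\beta d}=r^{\alpha d-1}.
\]
Hence
\[
\E[\varphi(H)\psi(S)]=C(\psi)\int_{-1}^1\varphi(h)\,(1-h^2)^{\frac{\alpha d-1}2}\,\dd h ,
\]
where $C(\psi)$ does not depend on $\varphi$. This proves both claims. In the beta' case $h$ ranges over $\R$, the factors are $(1+h^2+\|w+v_i\|^2)^{-\beta}$, and the same dilation with $r=\sqrt{1+h^2}$ yields $r^{d^2-1-2\beta d}=r^{-\alpha d-1}$.

Finally, let $\beta\downarrow-1$. The law $f_{d,\beta}$ is rotationally invariant and $c_{d,\beta}\to0$, so it converges weakly to $f_{d,-1}$. The pair $(H,S)$ is continuous on the open set of affinely independent $d$-tuples, which has full measure in the limit, so its law converges weakly as well. A weak limit of product measures is a product measure, and the exponent $\frac{\alpha d-1}2$ tends to $\frac{(d-2)d-1}2>-1$. Both claims thus persist for $\beta=-1$.
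\end{proof}

\section{Proofs}\label{sec:proofs}

We treat the two families together. Let $P=[X_1,\ldots,X_n]$ and $G=[X_1,\ldots,X_d]$, and abbreviate
\[
\begin{array}{lll}
I=I_{n,d}(\alpha),\quad & J_\ell=J_{d,\ell}(\beta+\tfrac12)\quad & \text{in the beta case},\\[3pt]
I=\tilde I_{n,d}(\alpha),\quad & J_\ell=\tilde J_{d,\ell}(\beta-\tfrac12)\quad & \text{in the beta' case}.
\end{array}
\]

\subsection{Facets of a given shape}

\begin{lemma}\label{lem:facet}
If $A$ is an event determined by the shape $S$, then
\[
\P\big[\{G\in\cF_{d-1}(P)\}\cap A\big]=2I\cdot\P[A].
\]
\end{lemma}

\begin{proof}
Given $X_1,\ldots,X_d$, the variables $\langle X_j,u(V)\rangle$, $d<j\le n$, are independent with distribution function $\Phi$. Almost surely, $G$ is a facet if and only if they are all smaller or all larger than $H$. This has conditional probability $\Phi(H)^{n-d}+\Phi(-H)^{n-d}$. By Lemma~\ref{lem:height}, $H$ is symmetric and independent of $A$, so the probability in question equals $2\,\E[\Phi(H)^{n-d}]\,\P[A]$. Inserting the density of $H$ and comparing with~\eqref{eq:I} and~\eqref{eq:Iprime}, we find $\E[\Phi(H)^{n-d}]=I$.
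\end{proof}

\subsection{Internal angles as probabilities}

\begin{lemma}\label{lem:angle}
Let $1\le\ell\le d-2$ and $Z=(X_1+\ldots+X_\ell)/\ell$. Then $\P[\Pi Z\in\inter\Pi G]=2J_\ell$.
\end{lemma}

\begin{proof}
Let $Y_1,\ldots,Y_d,Y\in\R^{d-1}$ arise from $X_1,\ldots,X_d,Z$ by deleting the last coordinate. By Lemma~\ref{lem:projection}, $\Sigma=[Y_1,\ldots,Y_d]$ is the random simplex in the definition of $J_\ell$. The point $Y$ is the centroid of its face $F=[Y_1,\ldots,Y_\ell]$. By~\eqref{eq:fibre}, the event $\{\Pi Z\in\inter\Pi G\}$ says that the line through $Y$ parallel to the last coordinate axis meets $\inter\Sigma$.

The joint law of $Y_1,\ldots,Y_d$ is rotationally invariant, so the probability does not change if we give the line a uniformly distributed direction, independent of these points. Conditionally on $Y_1,\ldots,Y_d$, each of the two rays of the line starting at $Y$ meets $\inter\Sigma$ with probability equal to the internal angle of $\Sigma$ at $F$. They cannot both do so, since $Y\notin\inter\Sigma$. Taking expectations completes the proof.
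\end{proof}

\subsection{Expected \texorpdfstring{$f$}{f}-vector}

\begin{proof}[Proof of Theorems~\ref{theo:beta} and~\ref{theo:prime}]
Put $\ell=k+1$. The term with $s=0$ in~\eqref{eq:beta} or~\eqref{eq:prime}, including the prefactor, is $2\binom nd\binom d\ell IJ_\ell$. We use induction on $d$.

\medskip\noindent
\emph{The cases $\ell=d$ and $\ell=d-1$.} Here the term with $s=0$ is the only one. Lemma~\ref{lem:facet}, with $A$ the sure event, gives $\E f_{d-1}(P)=2\binom ndI$. For $d\geq2$, \eqref{eq:ridges} then gives $\E f_{d-2}(P)=d\binom ndI$. Since $J_d=1$ and $J_{d-1}=\frac12$, these are the asserted values. In particular, the theorems hold for $d\le2$.

\medskip\noindent
\emph{The case $\ell\le d-2$.} Let $Z=(X_1+\ldots+X_\ell)/\ell$. By~\eqref{eq:criterion} and exchangeability,
\begin{equation}\label{eq:count}
\E f_k(P)=\binom n\ell\,\P[Z\in\partial P],
\qquad
\E f_k(\Pi P)=\binom n\ell\,\P[\Pi Z\in\partial\Pi P].
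\end{equation}
Proposition~\ref{prop:two} applies almost surely to $P$ and $Z$. Indeed, a face of dimension at most $d-2$ has at most $d-1$ vertices, and their images under $\Pi$ are affinely independent. Moreover, a facet containing $Z$ has $[X_1,\ldots,X_\ell]$ as a proper face, so $Z$ is not in its relative interior.

A facet containing $Z$ is spanned by $X_1,\ldots,X_\ell$ and $d-\ell$ of the remaining points. Taking expectations in~\eqref{eq:two} and using exchangeability, we obtain
\[
2\big(\P[Z\in\partial P]-\P[\Pi Z\in\partial\Pi P]\big)
=\binom{n-\ell}{d-\ell}\,\P\big[G\in\cF_{d-1}(P),\ \Pi Z\in\inter\Pi G\big].
\]
The event $\{\Pi Z\in\inter\Pi G\}$ is unaffected by a common translation or positive dilation of $X_1,\ldots,X_d$, so it is determined by $S$. By Lemmas~\ref{lem:facet} and~\ref{lem:angle}, the probability on the right equals $2I\cdot2J_\ell$. Multiplying by $\frac12\binom n\ell$ and using~\eqref{eq:count} and $\binom n\ell\binom{n-\ell}{d-\ell}=\binom nd\binom d\ell$, we arrive at the recursion
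\begin{equation}\label{eq:recursion}
\E f_k(P)=2\binom nd\binom d\ell\,I\,J_\ell+\E f_k(\Pi P).
\end{equation}
The first summand is the term with $s=0$. By Lemma~\ref{lem:projection}, $\Pi P$ is distributed as $P_{n,d-2}^{\beta+1}$ in the beta case and as $\tilde P_{n,d-2}^{\beta-1}$ in the beta' case, with the same value of $\alpha$ as $P$. The induction hypothesis therefore identifies $\E f_k(\Pi P)$ with the sum of the terms with $s\ge1$ in~\eqref{eq:beta}, respectively~\eqref{eq:prime}. This completes the proof.
\end{proof}

\begin{remark}[Unequal parameters]
The argument also covers the setting of~\cite{KS}. Let $d\ge2$, let $X_i$ have law $f_{d,\beta_i}$, and put $\alpha_i=2\beta_i+d$. In Lemma~\ref{lem:height}, the number $\alpha d$ becomes $\alpha_1+\ldots+\alpha_d$. In Lemma~\ref{lem:facet}, $\Phi^{n-d}$ becomes $\prod_{j>d}\Phi_j$, where $\Phi_j$ is the distribution function of $f_{1,(\alpha_j-1)/2}$. Summing over index sets instead of using exchangeability, we get, for $K\subset\{1,\ldots,n\}$ with $1\le|K|\le d$,
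\[
\P\big[[X_i:i\in K]\text{ is a face of }P\big]
=2\sum_{\substack{K\subset M\subset\{1,\ldots,n\}\\ |M|\in\{d,d-2,\ldots\}}}J_{M,K}\int_{-1}^1f_{1,\frac{\alpha_M-1}2}(t)\prod_{j\notin M}\Phi_j(t)\,\dd t .
\]
Here $\alpha_M=\sum_{i\in M}\alpha_i$, and $J_{M,K}$ is the expected internal angle, at the face indexed by $K$, of the simplex obtained by projecting the points $X_i$, $i\in M$, onto the first $|M|-1$ coordinates.
\end{remark}

\end{document}
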